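\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fn}[1]{\|#1\|_F}

\title{Exploiting Simultaneous Structure in Polynomial Time:\\ Sparse and Low-rank Matrices from Gaussian Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d\times d$ matrix of rank $r$ supported on a $k\times k$ block has about $rk$ degrees of freedom. Oymak, Jalali, Fazel, Eldar and Hassibi proved that combinations of the $\ell_1$ and nuclear norms need order $\min\{k^2,rd\}$ Gaussian measurements to recover it, which is what one structure needs on its own. We show that this barrier can be passed in polynomial time. Our algorithm exactly recovers any given such matrix from $rk+\min\{k^2,k\sqrt d,rd\}$ measurements, up to one logarithm, with no condition on its entries or singular values. For $r\ge\sqrt d$ this is the number of degrees of freedom. We give the corresponding rate for all rectangular shapes, and show that for noisy data it is optimal under the bipartite planted clique conjecture.

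We then ask how much of the gain is available to convex programs. For row-sparse low-rank matrices we construct a tractable norm that beats every combination of the individual norms by a polynomial factor. In the other direction we prove, with no complexity assumption, a lower bound for all regularizers with small semidefinite descriptions. It shows that the new norm is optimal among them, and that all of them can need polynomially more measurements than our algorithm. Thus an order-wise gap between convex and nonconvex recovery exists even among efficient methods.
\end{abstract}

\section{Introduction}\label{intro}

Sparse vectors and low-rank matrices can be recovered efficiently from a number of generic linear measurements close to their number of parameters. Many signals have both structures. The basic example is a $d_1\times d_2$ matrix of rank $r$ whose nonzero entries lie in an unknown $k_1\times k_2$ submatrix, which we call a sparse and low-rank (S\&L) matrix. It has about $r(k_1+k_2)$ parameters, and an exhaustive search recovers it from about that many Gaussian measurements.

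Oymak, Jalali, Fazel, Eldar and Hassibi \cite{OJFEH} showed that the natural convex programs fall far short of this. Any combination of the $\ell_1$, $\ell_{1,2}$ and nuclear norms needs order
\[
\min\{k_1k_2,\ r(d_1+d_2)\}
\]
measurements in the worst case, and one of these norms already achieves this alone, up to a logarithm. Their work leaves two questions. Can any efficient method exploit both structures? Can a new convex relaxation do so? For sparse square matrices of rank one the barrier resembles that of sparse PCA, where it is tied to the planted clique problem \cite{BerRig,MaWu}. This has suggested that the answer to both questions is no.

In this paper we show that both answers are yes in wide ranges of the parameters, and that the two questions lead to different sample complexities. Table~\ref{tab} summarizes the results. Its third row is an example in which a polynomial-time algorithm attains the degrees of freedom $n^{3/2}$, the best semidefinite regularizer needs $n^{7/4}$ measurements, and combinations of norms need $n^2$.

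\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l|l|l}
Model & Parameters & Our algorithm & Best SDP regularizer & Combined norms\\ \hline
$d\times d$, support $k\times k$ & $rk$ & $rk+\min\{k^2,k\sqrt d,rd\}$ & $\ge\min\{k^2,\sqrt r\,d\}$ & $\min\{k^2,rd\}$\\ \hline
$d_1\times n$, $k\le\sqrt{d_1}$ rows & $r(k+n)$ & $r(k+n)+k\sqrt n$ & $rn+k\sqrt{rn}$ & $\min\{kn,r(d_1+n)\}$\\ \hline
$n^2\times n$, $n$ rows, $r=\sqrt n$ & $n^{3/2}$ & $n^{3/2}$ & $n^{7/4}$ & $n^2$
\end{tabular}
\caption{Numbers of Gaussian measurements for exact recovery of rank $r$ matrices, up to logarithmic factors. The last column is from \cite{OJFEH}. The two columns before it are proved here.}\label{tab}
\end{table}

\subsection{Contributions}

\paragraph{Polynomial-time recovery beyond the best single structure.} Our main result can be sketched as follows.
\begin{quote}\emph{Up to a logarithmic factor, any given S\&L matrix can be recovered exactly, in polynomial time, from
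\[
r(k_1+k_2)+\min\{k_1k_2,\ k_1\sqrt{d_2},\ k_2\sqrt{d_1},\ r\sqrt{d_1d_2}\}
\]
Gaussian measurements.}
\end{quote}
The number of measurements does not depend on the condition number, the dynamic range of the entries, or the target accuracy. If $r\ge\sqrt{\min\{d_1,d_2\}}$, the first term dominates at every sparsity level, so there is no polynomial computational gap at all.

\paragraph{Optimality of the rate.} With noisy measurements the same quantity controls the error. We show that, assuming the bipartite planted clique conjecture, it has the right exponent in all five parameters.

\paragraph{A new convex relaxation.} We add an $\ell_1$ penalty to an auxiliary variable in the semidefinite program for the nuclear norm. The resulting regularizer is not a function of the individual norms, and it escapes the lower bound of \cite{OJFEH} for row-sparse matrices.

\paragraph{A gap between convex and nonconvex methods, both efficient.} The nonconvex program of \cite{OJFEH} is an intractable benchmark. We prove a polynomial gap in which the nonconvex side runs in polynomial time and the convex side is any regularizer of polynomial semidefinite size.

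\subsection{Applications and earlier work}

\paragraph{Row-sparse and low-rank data.} Hyperspectral images are modeled as matrices with few nonzero rows and low rank \cite{GV}. So are coefficient matrices in multi-task regression, when the tasks share a few features. This is the model in the second row of Table~\ref{tab}.

\paragraph{Algorithms for S\&L matrices.} The lower bound of \cite{OJFEH} was sharpened in \cite{KSJ}. The atomic norm of \cite{ROV} has better statistical behavior but is NP-hard to compute. Near-optimal efficient recovery is known for specially designed nested measurements \cite{BahRom}, for matrices with dominant rows or entries \cite{LWB}, and from a good initial point \cite{EKPU,KM}. The difficulty of the general case is discussed in \cite{FGJR}. We know of no earlier polynomial-time guarantee that improves on the bound of \cite{OJFEH} by a polynomial factor for Gaussian measurements and arbitrary S\&L matrices.

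The statistics used by our algorithm are classical. Selection by row norms appears in \cite{JL,YMB,LWB}, and estimation of the shorter singular subspace of an unbalanced matrix in \cite{CZ}. The outer loop is a hard thresholding iteration with approximate projections, as in \cite{HIS}. What is new is their combination and an accounting argument that pays for each row, column and singular value only once.

\paragraph{Sparse PCA.} Our norm is built on the relaxation of sparse PCA in \cite{AGJL}. Variational norms of this general kind were studied in \cite{Bach,JFX}. Our reduction from planted clique follows \cite{MaWu,BBH,BB}.

\paragraph{Lower bounds for semidefinite programs.} The strategy of approximating a semidefinite factorization by a low-degree one is due to \cite{LRS}. The use of noise for such bounds appears in recent work on constraint satisfaction \cite{KL}. The relation to low-degree tests goes back to \cite{HKP}, and hiding a planted solution to obstruct certification to \cite{BKW}. Proposition~\ref{transfer} is a tool in this line. Our contribution here is the planted S\&L distribution and the separation it yields.

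\subsection{Outline of the paper}
Section~\ref{setup} fixes the model, and Section~\ref{main} states the results. Section~\ref{alg} presents and analyzes the algorithm. Section~\ref{upper} treats the new norm. The two lower bounds are proved in Section~\ref{lower}, with one lemma deferred to the appendix. Section~\ref{disc} lists what remains open.

\section{Problem Setup}\label{setup}

Let $d=\max\{d_1,d_2\}\ge3$ and $\ell=\log d$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$, $\fn{\cdot}$ and $\|\cdot\|_\star$ for the operator, Frobenius and nuclear norms. The norm $\|\cdot\|_1$ is entrywise, and $\|X^T\|_{1,2}$ is the sum of the norms of the rows of $X$. For an index set $S$, the projector onto the coordinate subspace $\R^S$ is $I_S$. A \emph{Gaussian matrix} has independent $N(0,1)$ entries.

\begin{definition}[S\&L model]
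For $1\le r\le k_i\le d_i$, let $\Mc$ be the set of $d_1\times d_2$ matrices of rank at most $r$ with at most $k_1$ nonzero rows and $k_2$ nonzero columns. Let $\Mc_3$ be the same set with $k_1,k_2,r$ tripled.
\end{definition}

For a fixed nonzero $X_0\in\Mc$ we observe independent Gaussian matrices $A_1,\dots,A_m$ and the numbers
\[
y_i=\ip{A_i}{X_0}+\sigma w_i,\qquad w_i\sim N(0,1)\ \text{independent}.
\]
We take $\sigma=0$ unless stated otherwise, and write $\Ac(X)=(\ip{A_i}{X})_{i\le m}$. Counting dimensions shows that every method needs $m\ge r(k_1+k_2-r)$. Running times count arithmetic operations and singular value decompositions.

\subsection{Convex recovery program}

A convex function $f:\R^{d_1\times d_2}\to\R\cup\{\infty\}$ \emph{recovers} $X_0$ if $f(X_0)<\infty$ and $X_0$ is the unique solution of
\begin{equation}\label{prog}
\text{minimize } f(X)\quad\text{subject to}\quad\Ac(X)=\Ac(X_0).
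\end{equation}

\begin{definition}[Semidefinite size]
A set has size $L$ if it is a linear image of an affine section of the cone of $L\times L$ positive semidefinite (PSD) matrices. A function has size $L$ if its epigraph does.
\end{definition}

The coefficients of the description are arbitrary. The function $f$ may depend on $d_1,d_2,k_1,k_2,r,m$, but not on $\Ac$ or $X_0$. Weighted sums and maxima of the norms above have polynomial size, as do penalties defined by a fixed level of the sum-of-squares hierarchy.

\subsection{Gaussian estimates}

We say that an event holds \emph{w.h.p.} if it fails with probability $O(d^{-10})$. For an $a\times b$ Gaussian matrix $G$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{wish}
\|GG^T-bI\|\le C\big(\sqrt{(a+t)b}+a+t\big),
\end{equation}
see \cite[Theorem 4.6.1]{Ver}. Put $m_0=(r+\ell)(k_1+k_2)$. Let $\Ac_0$ consist of $n_0$ Gaussian measurements divided by $\sqrt{n_0}$. For each fixed $\epsilon>0$, if $n_0\ge C_\epsilon m_0$, then w.h.p.
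\begin{equation}\label{rip}
|\ip{\Ac_0(Z)}{\Ac_0(H)}-\ip ZH|\le\epsilon\fn Z\fn H\qquad\text{for all }Z,H\in\Mc_3 .
\end{equation}
This is the restricted isometry property for low-rank matrices \cite[Theorem 2.3]{CP}, which fails with probability exponentially small in $n_0$, combined with polarization and a union bound over submatrices.

\section{Main Results: Theorem Statements}\label{main}

\subsection{Recovery in polynomial time}
Define
\[
m_{\rm gap}=\min\{k_1k_2,\ k_1\sqrt{d_2},\ k_2\sqrt{d_1},\ r\sqrt{d_1d_2}\},\qquad m_\star=r(k_1+k_2)+m_{\rm gap}.
\]

\begin{theorem}[Polynomial-time recovery]\label{thm:alg}
Suppose $m\ge Cm_\star\log d$. There are algorithms for which the following hold for each $X_0\in\Mc$, with probability $1-O(d^{-5})$.
\begin{itemize}
\item[(a)] If $\sigma=0$, the algorithm produces iterates with $\fn{X^{(t)}-X_0}\le0.6^t\fn{X_0}$ for all $t\ge0$. Each iteration takes time polynomial in $d$ and $m$.
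\item[(b)] For any $\sigma$, the algorithm runs in polynomial time and returns $\hat X$ with
\[
\fn{\hat X-X_0}^2\le C\,(\fn{X_0}^2+\sigma^2)\,\frac{m_\star\log d}{m}.
\]
\end{itemize}
\end{theorem}

\noindent\textbf{Remark:} Proposition~\ref{refined} gives sharper logarithms. In the square case with $r\ge\sqrt{d\log d}$ it shows that $O(rk)$ measurements suffice, which is optimal up to a constant. With $r=d^{1/2}$ and $k=d^{3/4}$, the theorem uses about $d^{5/4}$ measurements where combined norms need $d^{3/2}$.

\medskip
The optimality of $m_{\rm gap}$ rests on the following standard assumption \cite{BB}.

\begin{conjecture}[Bipartite planted clique]\label{bpc}
Let $d_1,d_2$ be polynomially related and $\kappa_i=o(\sqrt{d_i})$. No randomized polynomial-time test distinguishes, with advantage bounded away from zero, a uniform $d_1\times d_2$ binary matrix from one in which a random $\kappa_1\times\kappa_2$ submatrix has been set to all ones.
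\end{conjecture}

\begin{theorem}[Optimality for noisy data]\label{thm:pc}
Assume Conjecture~\ref{bpc}. Let $d_1,d_2,k_1,k_2$ be fixed positive powers of $d$, and $r$ a fixed nonnegative power, all rounded to integers. Let $\sigma^2=d^3$. For every $\gamma>0$ there is $m\le d^5$ with $m/\sigma^2\ge d^{-\gamma}m_{\rm gap}$ such that no polynomial-time estimator satisfies $\Pb(\fn{\hat X-X_0}\le\frac12)\ge\frac12$ for all large $d$ and all $X_0\in\Mc$ with $1\le\fn{X_0}\le2$.
\end{theorem}

Theorem~\ref{thm:alg}(b) achieves this accuracy once $m/\sigma^2\ge Cm_\star\log d$. Theorem~\ref{thm:pc} concerns high noise only. It does not rule out a better algorithm designed for noiseless data.

\subsection{Convex recovery}
For $\mu>0$ define the norm
\begin{equation}\label{newnorm}
\|X\|_{(\mu)}=\min\Big\{\tfrac12\big(\tr W+\mu\|W\|_1+\tr W'\big):\ \begin{bmatrix}W&X\\X^T&W'\end{bmatrix}\succeq0\Big\}.
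\end{equation}

\begin{theorem}[A new convex relaxation]\label{thm:norm}
Let $k=k_1$, $\mu=\sqrt r/k$ and
\[
f(X)=\|X\|_{(\mu)}+\|X\|_\star+\sqrt{r/k}\,\|X^T\|_{1,2}.
\]
If $m\ge C(rd_2+k\sqrt{rd_2}\,\log d)$, then $f$ recovers each $X_0\in\Mc$ with probability at least $1-2e^{-cm}$.
\end{theorem}

\begin{theorem}[Lower bound for all semidefinite regularizers]\label{thm:sdp}
Suppose $f$ has size $L$ and recovers each $X_0\in\Mc$ with probability at least $\frac12$. Then
\[
m\ge\frac{c\,m_{\rm sdp}}{\log^8(Ld)},\qquad m_{\rm sdp}=\min\Big\{k_1k_2,\ \sqrt r\,\min\{k_1,\sqrt{d_1}\}\min\{k_2,\sqrt{d_2}\}\Big\}.
\]
\end{theorem}

Substituting parameters into these theorems gives the following.

\begin{corollary}[Convex versus nonconvex]\label{cor}
Up to logarithmic factors:
\begin{itemize}
\item[(a)] If $k_2=d_2$ and $k_1\le\sqrt{d_1}$, the best regularizer of polynomial size needs exactly order $rd_2+k_1\sqrt{rd_2}$ measurements. A polynomial-time algorithm needs only $r(k_1+d_2)+k_1\sqrt{d_2}$.
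\item[(b)] If $d_1=d_2=d$, $k_1=k_2=d^{5/8}$ and $r=d^{1/2}$, a polynomial-time algorithm attains the degrees of freedom $d^{9/8}$. Every regularizer of size $\exp(d^{o(1)})$ needs $d^{5/4-o(1)}$ measurements, as many as the $\ell_1$ norm.
\end{itemize}
\end{corollary}

\section{Nonconvex Recovery}\label{alg}

The idea is that locating a row is much cheaper than estimating it. A row of length $d_2$ becomes visible through its norm after about $\sqrt{d_2}$ measurements. Once the rows are known, the columns can be located either through their norms or through a singular subspace, and one of the two is always affordable. The costs per row, column and singular value are
\[
u_1=\sqrt{d_2\ell}+\ell,\qquad u_2=\sqrt{k_1\ell}+\ell,\qquad u_3=\sqrt{(k_1+\ell)d_2}+k_1+\ell .
\]

\begin{proposition}\label{refined}
Theorem~\ref{thm:alg} holds with $m_\star\log d$ replaced by
\[
\bar m=m_0+k_1u_1+\min\{k_2u_2,\ ru_3\}.
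\]
The term $k_1u_1$ can be omitted if $k_1=d_1$.
\end{proposition}

\subsection{The algorithm}

Set aside a \emph{reference batch} $\Ac_0$ of $n_0$ measurements. The other measurements form a reserve, and each of them is used at most once. Given an estimate $X\in\Mc$, let $z_i=y_i-\ip{A_i}X$. From the reference batch we form $M=n_0^{-1}\sum_iz_iA_i$. From a batch of $n$ reserve measurements we form $Y=\sum_iz_iA_i/\|z\|_2$, with $Y=0$ if $n=0$.

A \emph{step of size $n$} draws two reserve batches of size $n$, giving $Y$ and $Y'$, and proceeds as follows. ``Largest'' refers to the Euclidean norm. Ties are broken arbitrarily, and we take everything if too few items are available.
\begin{enumerate}
\item Let $S$ consist of the nonzero rows of $X$ and the $2k_1$ largest rows of $Y$.
\item Let $T$ consist of the nonzero columns of $X$ and $2k_2$ further columns, chosen by one of two rules.
\begin{itemize}
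\item \emph{Column rule}, used if $k_2u_2\le ru_3$: take the largest columns of $I_SY'$.
\item \emph{Subspace rule}, used otherwise: let $U\subseteq\R^S$ be spanned by the columns of $X$ and the top $2r$ left singular vectors of the submatrix of $Y'$ with rows $S$. Take the largest columns of $P_UM$, where $P_U$ projects onto $U$.
\end{itemize}
\item Let $W$ be a best rank $r$ approximation of $I_S(X+M)I_T$. Keep its $k_1$ largest rows, and then the $k_2$ largest columns of the result. This gives $X^+\in\Mc$.
\end{enumerate}

For noiseless data, fix $\epsilon=1/120$, take $n_0=C m_0$ so that \eqref{rip} holds w.h.p., and start from $X^{(0)}=0$. In each \emph{round}, try steps of sizes $n=0,1,2,4,\dots$ from the current $X$ until
\begin{equation}\label{test}
\|\Ac_0(X_0)-\Ac_0(X^+)\|_2\le\tfrac12\|\Ac_0(X_0)-\Ac_0(X)\|_2 ,
\end{equation}
and accept $X^+$ as the next iterate. Stop if the residual is zero. The measurements are not adaptive; only the order in which the reserve is spent depends on the data.

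\subsection{Preliminary Lemmas}

Fix a step and condition on everything that precedes it. Put
\[
R=X_0-X,\qquad E=\fn R,\qquad \bar R=R/E,\qquad s^2=E^2+\sigma^2,\qquad \Xi=M-R .
\]
Let $P$ and $Q$ project onto the column and row spaces of $X$. Under the subspace rule let $\Pi=I_S-P_U$, so that $\Pi P=0$ and $\Pi X_0=\Pi R$. The following numbers measure what the step has missed:
\[
\eta_1=\max_{i\notin S}\|e_i^TX_0\|_2^2,\qquad \eta_2=\max_{j\notin T}\|I_SX_0e_j\|_2^2,\qquad \eta_3=\|\Pi R\|^2 .
\]
An index $a$ is \emph{relevant} if $a=1$ and $k_1<d_1$, if $a=2$ under the column rule, or if $a=3$ under the subspace rule. When $k_1=d_1$, no row lies outside $S$.

\begin{lemma}\label{fresh}
For each relevant $a$ we have $\eta_a\le E^2$. If $n\ge1$, then w.h.p. also $\eta_a\le Cu_as^2/n$.
\end{lemma}

\begin{proof}
The first claim holds because $X_0$ and $R$ agree outside the rows $S$ and outside the columns $T$. Since $u_a\ge\ell$, the second follows from the first unless $nE^2/s^2\ge C\ell$, so assume this.

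Write $A_i=\xi_i\bar R+A_i^\perp$. Then $z=E\xi+\sigma w$, and $\xi=(E/s^2)z+(\sigma/s)\xi'$ with $\xi'$ standard Gaussian and independent of $z$. The component of $Y$ orthogonal to $\bar R$ is standard Gaussian. Adding and subtracting an independent $N(0,1)$ multiple of $\bar R$ gives
\begin{equation}\label{spike}
Y=\lambda\bar R+G,\qquad \lambda=(E/s)\chi+\zeta .
\end{equation}
Here $G$ is a Gaussian matrix, $\chi^2=\|z\|_2^2/s^2$ is chi-squared with $n$ degrees of freedom, and $\zeta$ is centered normal with variance at most 2. W.h.p. $\lambda\ge E\sqrt n/(2s)$. The events used below involve $G$ alone, so the dependence between $\lambda$ and $G$ is harmless.

\emph{Rows.} W.h.p. all rows satisfy $\big|\|G_i\|_2^2-d_2\big|\le Cu_1$ and $|\ip{G_i}{\bar R_i}|\le C\sqrt\ell\,\|\bar R_i\|_2$. Hence a row with $\lambda^2\|\bar R_i\|_2^2\ge C'u_1$ is larger in $Y$ than every row on which $R$ vanishes. As $R$ has at most $2k_1$ nonzero rows, such a row belongs to $S$. So $\eta_1\le C'u_1E^2/\lambda^2$.

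\emph{Columns.} The second batch is independent of $S$, and $|S|\le3k_1$. The same argument applied to the columns of $I_SY'$ bounds $\eta_2$.

\emph{Subspace.} Write $Y'$ in the form \eqref{spike} and restrict all matrices to the rows $S$. We may assume $|S|>2r$, since otherwise $\Pi=0$. Let the columns of $V$ be an orthonormal basis for the row space of $I_SR$, of dimension $q\le2r$. With $F=Y'V$,
\[
Y'Y'^T=FF^T+G_\perp G_\perp^T,
\]
where $G_\perp$ is an $|S|\times(d_2-q)$ Gaussian matrix. By \eqref{wish}, w.h.p. $\|G_\perp G_\perp^T-(d_2-q)I\|\le Cu_3$ and $\|GV\|^2\le Cu_3$. Since $F$ has rank at most $2r$, eigenvalue number $2r+1$ of $Y'Y'^T$ is at most $d_2-q+Cu_3$. So every unit vector $v\in\R^S$ orthogonal to $U$ has $\|F^Tv\|_2^2\le2Cu_3$. Therefore
\[
\lambda\|\bar R^Tv\|_2\le\|F^Tv\|_2+\|GV\|\le C'\sqrt{u_3},
\]
which bounds $\eta_3$.
\end{proof}

\begin{lemma}\label{det}
Suppose $|\ip\Xi H|\le\nu\fn H$ for all $H\in\Mc_3$. Then
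\begin{equation}\label{det1}
\fn{X^+-X_0}\le4\big(\fn{I_{S^c}X_0}+\fn{I_SX_0I_{T^c}}+2\nu\big).
\end{equation}
Under the subspace rule, moreover,
\begin{equation}\label{det2}
\fn{I_SX_0I_{T^c}}\le2\nu+\fn{\Pi X_0(I-Q)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $X+M=X_0+\Xi$. The matrix $I_SX_0I_T$ has rank at most $r$, so optimality of $W$ shows that $\Delta=W-I_SX_0I_T$ satisfies $\fn\Delta^2\le2\ip\Xi\Delta$. Since $\Delta\in\Mc_3$, we get $\fn\Delta\le2\nu$. Each of the two final truncations is a nearest-point map onto a set containing $X_0$, so it at most doubles the distance to $X_0$. This proves \eqref{det1}.

Let $J$ be the set of the $2k_2$ largest columns of $P_UM$, and $J_0$ the set of nonzero columns of $R$, so that $|J_0|\le|J|$. For any set $J'$ of at most $2k_2$ columns, $P_U\Xi I_{J'}$ lies in $\Mc_3$, and hence has Frobenius norm at most $\nu$. Thus
\[
\fn{P_URI_{J^c}}\le\fn{P_UMI_{J_0\setminus J}}+\nu\le\fn{P_UMI_{J\setminus J_0}}+\nu=\fn{P_U\Xi I_{J\setminus J_0}}+\nu\le2\nu .
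\]
Since $XI_{T^c}=0$ and $QI_{T^c}=0$, we have $I_SX_0I_{T^c}=P_URI_{T^c}+\Pi X_0(I-Q)I_{T^c}$. This gives \eqref{det2}.
\end{proof}

The next lemma is the accounting device. For positive numbers $x_1,\dots,x_K$ and $v>0$, let
\[
\theta(v)=\inf\Big\{\theta>0:\ \sum_{x_i\le\theta}x_i>v\Big\}\in(0,\infty].
\]
The numbers strictly below $\theta(v)$ sum to at most $v$.

\begin{lemma}\label{amort}
If $v_t>0$ and $v_{t+1}\le v_t/2$ for all $t$, then $\sum_tv_t/\theta(v_t)\le8K$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ let $F_j=\sum_{x_i\le2^j}x_i$. If $\theta(v_t)\in(2^{j-1},2^j]$, then $v_t<F_j$. The $v_t$ with this property therefore sum to at most $2F_j$. The total is at most
\[
4\sum_j2^{-j}F_j=4\sum_ix_i\sum_{j:\,2^j\ge x_i}2^{-j}\le8K.\qedhere
\]
\end{proof}

Let $\theta_1,\theta_2,\theta_3$ be the values of $\theta(\epsilon^2E^2)$ for the squared nonzero row norms, column norms and singular values of $X_0$, respectively.

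\begin{lemma}\label{contract}
Let $\sigma=0$ and assume \eqref{rip}. If $\eta_a\le\epsilon^4\theta_a$ for every relevant $a$, then $\fn{X^+-X_0}\le E/4$.
\end{lemma}

\begin{proof}
By \eqref{rip}, Lemma~\ref{det} applies with $\nu=\epsilon E$. Every row of $X_0$ outside $S$ has squared norm below $\theta_1$, so $\fn{I_{S^c}X_0}\le\epsilon E$.

Consider the column rule. The columns of squared norm below $\theta_2$ contribute at most $\epsilon^2E^2$ to $\fn{I_SX_0I_{T^c}}^2$. Any other column outside $T$ has at most half of its squared norm in the rows $S$. These columns together contribute at most $\fn{I_{S^c}X_0}^2$. So $\fn{I_SX_0I_{T^c}}\le2\epsilon E$.

Consider the subspace rule, and put $B=\Pi X_0(I-Q)$, so that $\|B\|\le\sqrt{\eta_3}$. Split the singular value decomposition as $X_0=X_>+X_<$, where $X_>$ contains the singular values with square at least $\theta_3$. Then $\fn{X_<}\le\epsilon E$. With $\dagger$ denoting the pseudoinverse, $X_>=X_0X_>^\dagger X_0$. Since $(I-P)X_0=(I-P)R$ and $X_0(I-Q)=R(I-Q)$,
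\[
\|(I-P)X_>(I-Q)\|_\star\le\fn{(I-P)X_0}\,\|X_>^\dagger\|\,\fn{X_0(I-Q)}\le E^2/\sqrt{\theta_3}.
\]
Using $B=(I-P)B(I-Q)$, we obtain
\[
\fn B^2=\ip B{X_0}\le\sqrt{\eta_3/\theta_3}\,E^2+\epsilon E\fn B\le\epsilon^2E^2+\epsilon E\fn B .
\]
Hence $\fn B\le2\epsilon E$, and \eqref{det2} gives $\fn{I_SX_0I_{T^c}}\le4\epsilon E$.

In both cases \eqref{det1} is at most $28\epsilon E\le E/4$.
\end{proof}

\subsection{Proof of Proposition \ref{refined}}

\paragraph{Proof of (a).} Assume \eqref{rip}. Then a step that passes \eqref{test} multiplies the error by at most $0.6$, and a step that divides the error by 4 passes \eqref{test}. It remains to show that the reserve suffices.

Let $E_t$ be the error at the start of round $t$, and $\theta_{a,t}$ the corresponding thresholds. With $C\ge1$ the constant of Lemma~\ref{fresh}, put
\[
n_t=C\epsilon^{-4}\sum_{a\ \rm relevant}u_aE_t^2/\theta_{a,t}.
\]
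If $E_t^2\le\epsilon^4\theta_{a,t}$ for all relevant $a$, the step of size 0 passes by Lemmas~\ref{fresh} and \ref{contract}, and the round uses no reserve. Otherwise $n_t\ge1$, and any step of size $n\ge n_t$ passes if the conclusion of Lemma~\ref{fresh} holds for it. The round then uses at most $8n_t$ measurements.

We have $E_{t+1}^2\le E_t^2/2$. Apply Lemma~\ref{amort} with $v_t=\epsilon^2E_t^2$ to the rows, columns and singular values of $X_0$. It gives $\sum_tn_t\le C\bar m$, where the sum runs over all rounds, even infinitely many.

So as long as Lemma~\ref{fresh} has not failed, the algorithm has drawn at most $C\bar m=O(d^3)$ nonempty batches. A union bound over that many steps shows that it never fails, with probability $1-O(d^{-7})$. Each round has $O(\log m)$ steps, each of polynomial cost.

\paragraph{Proof of (b).} Take a single step from $X=0$ with $n_0=n=\lfloor m/3\rfloor$. Applying \eqref{spike} to the reference batch gives
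\begin{equation}\label{xi}
\Xi=\Big(E\big(\tfrac{\chi^2}n-1\big)+\frac{s\chi\zeta}n\Big)\bar R+\frac{s\chi}nG .
\end{equation}
W.h.p. the first coefficient is $O(s\sqrt{\ell/n})$, and $\chi\le2\sqrt n$. On a fixed $3k_1\times3k_2$ submatrix, the supremum of $\ip GH$ over unit matrices of rank at most $3r$ is a 1-Lipschitz function of $G$ with mean $O(\sqrt{r(k_1+k_2)})$. By concentration and a union bound over submatrices, w.h.p. Lemma~\ref{det} applies with $\nu^2=Cs^2m_0/n$. Finally,
\[
\fn{I_{S^c}X_0}^2\le k_1\eta_1,\qquad \fn{I_SX_0I_{T^c}}^2\le k_2\eta_2,\qquad \fn{\Pi X_0}^2\le r\eta_3 .
\]
Lemmas~\ref{fresh} and \ref{det} now give $\fn{X^+-X_0}^2\le Cs^2\bar m/m$. \qed

\subsection{Proof of Theorem \ref{thm:alg}}

We distinguish cases by the term that attains $m_{\rm gap}$.

Suppose it is $k_1\sqrt{d_2}$. If $r\ge\sqrt{k_1}$, then $k_2u_2\le2\ell rk_2$. If $r<\sqrt{k_1}$, then $ru_3\le C\ell(k_1\sqrt{d_2}+rk_1)$. Either way $\bar m\le C\ell m_\star$. The case $k_2\sqrt{d_1}$ follows by transposition.

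Suppose it is $r\sqrt{d_1d_2}$. Transpose if necessary so that $d_1\le d_2$, and apply Proposition~\ref{refined} with $k_1$ increased to $d_1$. Then $\bar m\le C\ell(rk_2+r\sqrt{d_1d_2})$.

Suppose it is $k_1k_2$. Part (a) is the standard guarantee for $\ell_1$ minimization \cite{CRPW}. For (b), form $M$ from all measurements with $X=0$. By \eqref{xi}, w.h.p. every entry of $M-X_0$ is $O(s\sqrt{\ell/m})$. Keeping the $k_1k_2$ largest entries of $M$ gives the claim. \qed

\section{Upper Bound for Convex Recovery}\label{upper}

We prove Theorem~\ref{thm:norm}. By semidefinite duality, $\|\cdot\|_{(\mu)}$ is the support function of
\[
\mathcal K=\{G:\ GG^T\preceq I+\Delta\ \text{for some symmetric $\Delta$ with}\ \max_{i,j}|\Delta_{ij}|\le\mu\}.
\]
This set suits wide Gaussian matrices, whose Gram matrices are close to a multiple of the identity entry by entry, even when they are far from it in operator norm.

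Let $Z$ be a $d_1\times d_2$ Gaussian matrix, and let $\delta$ be its expected distance to the cone generated by $\partial f(X_0)$. Recovery succeeds with probability at least $1-2e^{-t^2/2}$ when $m\ge(\delta+t)^2+1$; see \cite[Corollary 3.3 and Proposition 3.6]{CRPW} and \cite[Section 5]{OJFEH}. So it suffices to bound $\delta$.

Let $S$ be the set of nonzero rows of $X_0$, and let $P,Q$ project onto its column and row spaces. Split $Z=Z_1+Z_2+Z_3+Z_4$, where
\[
Z_2=(I_S-P)Z(I-Q),\qquad Z_3=I_{S^c}ZQ,\qquad Z_4=I_{S^c}Z(I-Q).
\]
The remainder $Z_1$ is the projection of $Z$ onto a subspace of dimension at most $r(k+d_2)$. Put $\tau^2=C(k+d_2+ku_1/\sqrt r)$, with $u_1$ as in Section~\ref{alg}. By \eqref{wish} and a union bound over rows and pairs of rows, the following hold together with probability at least $\frac12$:
\begin{itemize}
\item $\fn{Z_1}\le\tau\sqrt r$ and $\|Z_2\|\le\tau$;
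\item every row of $Z_3$ has norm at most $\tau\sqrt{r/k}$;
\item every entry of $Z_4Z_4^T-(d_2-\operatorname{rank}X_0)I_{S^c}$ has absolute value at most $\tau^2\mu$.
\end{itemize}
On this event we build one subgradient for each term of $f$.

Let $G_2$ be the partial isometry in the polar decomposition of $X_0$. Then $G_2+Z_2/\tau$ is a subgradient of the nuclear norm, and $\fn{G_2}^2\le r$.

Let $G_3$ be $\sqrt{r/k}$ times $X_0$ with its nonzero rows normalized. Then $G_3+Z_3/\tau$ is a subgradient of the row term, and $\fn{G_3}^2\le r$.

Let $G^*$ maximize $\ip G{X_0}$ over $\mathcal K$, with associated matrix $\Delta$, and put $G_4=I_SG^*Q$. Then $\ip{G_4}{X_0}=\|X_0\|_{(\mu)}$ and $G_4G_4^T\preceq I_S+I_S\Delta I_S$. Since $G_4Z_4^T=0$, the Gram matrix of $G_4+Z_4/\tau$ is block diagonal with blocks on $S$ and $S^c$. The third bullet and $\tau^2\ge d_2$ give $G_4+Z_4/\tau\in\mathcal K$. As $\ip{Z_4}{X_0}=0$, this matrix is a subgradient of $\|\cdot\|_{(\mu)}$. The projector $P_4$ onto the range of $G_4$ has rank at most $r$ and is supported on $S\times S$. Hence
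\[
\fn{G_4}^2=\ip{P_4}{G_4G_4^T}\le r+\mu\|P_4\|_1\le r+\mu k\sqrt r=2r .
\]

Summing the three subgradients shows that $Z$ is within $\fn{Z_1-\tau(G_2+G_3+G_4)}\le5\tau\sqrt r$ of $\tau\,\partial f(X_0)$. The distance to a cone is 1-Lipschitz, so its mean exceeds its median by at most a constant. Since $r\le d_2$,
\[
\delta^2\le C\tau^2r\le C'(rd_2+k\sqrt{rd_2}\,\ell).
\]
Taking $t=c\sqrt m$ finishes the proof. \qed

\section{Lower Bounds}\label{lower}

\subsection{Proof of Theorem \ref{thm:sdp}}

A successful regularizer has a sublevel set of small Gaussian width that contains the signals. That set certifies that a random sign matrix correlates poorly with every S\&L matrix. We show that a certificate of small size would remain valid when an S\&L matrix is planted in the signs. Every row of a sign matrix has the same norm, so this planting is invisible to the statistic on which our algorithm relies.

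Let $N=d_1d_2$. For $G\in\{\pm1\}^N$ and $H\subseteq[N]$, write $G_H=\prod_{i\in H}G_i$. A function on the cube has an expansion $b=\sum_H\hat b(H)G_H$, and the noise operator $T_\rho$ multiplies $\hat b(H)$ by $\rho^{|H|}$. Norms $\|\cdot\|_{L^p}$ refer to the uniform measure, with the Frobenius norm inside for matrix-valued functions. The next lemma is proved in the appendix.

\begin{lemma}\label{root}
Let $A$ map $\{\pm1\}^N$ to $L\times L$ matrices with $0\preceq A\preceq I$, and let $\rho=c/\log N$. There is a matrix-valued function $b$ with $T_\rho A=bb^T$ and $\sum_{|H|=j}\fn{\hat b(H)}^2\le L\cdot100^{-j}$ for all $j$.
\end{lemma}

\begin{proposition}\label{transfer}
Let $K$ be a set of size $L$ in the unit ball of $\R^N$, with Gaussian width $w=\E\sup_{X\in K}\ip ZX$, where $Z$ is standard Gaussian. Let $D=\lceil C\log(LN)\rceil$. Suppose a distribution $\Pb$ on $\{\pm1\}^N$ satisfies
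\begin{equation}\label{ld}
\sum_{|H|\le4D}(\E_\Pb G_H)^2\le9 .
\end{equation}
Then $\E_\Pb\max_{X\in\Xc}\ip GX\le C(w+\sqrt D)\log N$ for every finite nonempty $\Xc\subseteq K$.
\end{proposition}

\begin{proof}
The function $h(G)=\sup_{X\in K}\ip GX$ is convex and 1-Lipschitz. By Jensen's inequality its mean on the cube is at most $\sqrt{\pi/2}\,w$. By Talagrand's concentration inequality for convex functions \cite[Section 5.2]{Ver}, there is $h_0=C(w+\sqrt D)$ such that the set $\mathcal G=\{h\le h_0\}$ has uniform measure at least $1-16^{-D}$. We may assume $h_0\le\sqrt N$, as otherwise the claim is trivial.

After passing to a face of the PSD cone, the description of $K$ is strictly feasible. Semidefinite duality then gives PSD matrices $A(G)$ and $B(X)$ of order $L_1=L+1$ with
\[
h_0-\ip GX=\tr A(G)B(X)\qquad(G\in\mathcal G,\ X\in\Xc).
\]
A matrix with entries in $[0,\Delta]$ and a PSD factorization of order $L_1$ has one whose factors all have operator norm at most $\sqrt{L_1\Delta}$ \cite{BDP}. So we may assume $A\preceq I$ and $B\preceq2L_1\sqrt N\,I$. Set $A=0$ outside $\mathcal G$.

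Take $b$ from Lemma~\ref{root}, and let $p$ be its part of degree at most $D$. Define
\[
\phi(G,X)=h_0-\rho\ip GX-\tr\big(p(G)p(G)^TB(X)\big),
\]
which has degree at most $2D$ in $G$. Applying $T_\rho$ to the factorization gives
\[
\phi=\tr\big((bb^T-pp^T)B(X)\big)+T_\rho\big[(h_0-\ip GX)\mathbf 1_{\mathcal G^c}\big].
\]
By hypercontractivity \cite[Chapter 9]{OD}, the degree $j$ part of $b$ has $L^8$ norm at most $7^{j/2}10^{-j}\sqrt{L_1}\le3^{-j}\sqrt{L_1}$. H\"older's inequality and the measure of $\mathcal G^c$ now give
\[
\|\phi(\cdot,X)\|_{L^4}\le5L_1^2\sqrt N\,2^{-D}.
\]
The polynomial $\phi(\cdot,X)^2$ has degree at most $4D$. By \eqref{ld} and the Cauchy--Schwarz inequality, $\E_\Pb\,\phi(G,X)^2\le3\|\phi(\cdot,X)\|_{L^4}^2$ for each fixed $X$.

The function $\phi$ is linear in the vector $(1,X,B(X))$. Among these vectors choose a basis of their span with maximal volume, indexed by $X_1,\dots,X_J$ with $J\le1+N+L_1^2$. By Cramer's rule, every other such vector has coefficients in $[-1,1]$ in this basis. Therefore
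\[
\E_\Pb\max_{X\in\Xc}|\phi(G,X)|\le\sum_{i\le J}\E_\Pb|\phi(G,X_i)|\le9JL_1^2\sqrt N\,2^{-D}\le1
\]
by the choice of $D$. Finally, $pp^T$ is PSD at \emph{every} point of the cube, so $\rho\ip GX\le h_0+|\phi(G,X)|$ for all $G$ and all $X\in\Xc$. Take the maximum over $X$ and then the expectation.
\end{proof}

\begin{lemma}[Planting an S\&L matrix]\label{plant}
For every integer $D\ge\log N$ there are a distribution $\Pb$ satisfying \eqref{ld} and a finite set $\Xc\subset\Mc$ of unit-norm matrices with $\E_\Pb\max_{X\in\Xc}\ip GX\ge c\sqrt{m_{\rm sdp}/D^5}$.
\end{lemma}

\begin{proof}
Put $a_i=\max\{1,k_i^2/d_i\}$ and $\alpha=cD^{-5}\min\{1,\sqrt{r/(a_1a_2)}\}$. Then $\alpha k_1k_2=cD^{-5}m_{\rm sdp}$. Choose uniformly random sets $S$ and $T$ of $k_1$ rows and $k_2$ columns, and independent uniform vectors $x_i,x'_j\in\{\pm1\}^r$. Define $Z\in\Mc$ by
\[
Z_{ij}=\mathbf 1_{i\in S}\mathbf 1_{j\in T}\,\ip{x_i}{x_j'}/\sqrt r .
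\]
Given $Z$, let the $G_{ij}$ be independent signs whose means are the numbers $\sqrt\alpha Z_{ij}$ clipped to $[-1,1]$. This defines $\Pb$. By Hoeffding's inequality, clipping occurs with probability at most $2Ne^{-1/(2\alpha)}\le N^{-10D}$.

View $H$ as a simple bipartite graph with $j\le4D$ edges, covering $v_1$ rows and $v_2$ columns. Write $Z_H$ for the product of the entries of $Z$ on $H$. Since $|Z_{ij}|\le\sqrt N$, the moment $\E_\Pb G_H$ differs from $\alpha^{j/2}\E Z_H$ by at most $2N^{-8D}$. The squares of these errors sum to at most 1.

Expanding the inner products, $\E Z_H$ is at most $(k_1/d_1)^{v_1}(k_2/d_2)^{v_2}r^{-j/2}$ times the number of $r$-colorings of the edges in which every color has even degree at every vertex. Each color that is used contains a cycle, and so has at least four edges. Hence there are at most $j^jr^{j/4}$ such colorings, and there are none unless $v_1,v_2\le j/2$. At most $d_1^{v_1}d_2^{v_2}j^{2j}$ graphs have given $j,v_1,v_2$. For $1\le j\le4D$ it follows that
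\[
\sum_{|H|=j}\alpha^j(\E Z_H)^2\le\sum_{v_1,v_2\le j/2}j^{4j}\alpha^jr^{-j/2}a_1^{v_1}a_2^{v_2}\le\Big(j^5\alpha\sqrt{a_1a_2/r}\Big)^j\le2^{-j}.
\]
This proves \eqref{ld}.

Let $\Xc$ be the set of possible values of $Z/\fn Z$ with $Z\ne0$. It is symmetric under negation, so the maximum in the statement is nonnegative. We have $\E\fn Z^2=k_1k_2$ and $\E\fn Z^4\le3(k_1k_2)^2$. By the Paley--Zygmund inequality, with probability at least $1/13$ we have $\fn Z^2\ge k_1k_2/2$ and no clipping. For such $Z$, the conditional mean of $\ip G{Z/\fn Z}$ is $\sqrt\alpha\fn Z$. The claim follows.
\end{proof}

We can now prove the theorem. Take $D$ from Proposition~\ref{transfer} for sets of size $L+N+1$, so that $D\le C\log(Ld)$. Take $\Pb$ and $\Xc$ from Lemma~\ref{plant}. Let $X_0$ maximize $f$ over $\Xc$, and put
\[
K=\{X:\ f(X)\le f(X_0),\ \fn X\le1\}.
\]
This set contains $\Xc$ and has size $L+N+1$. Let $w$ be its Gaussian width.

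We claim that $w\le C\sqrt m$. Append one more Gaussian measurement to $\Ac$. The convex set $K-X_0$ has width $w$ and radius at most 2. By the Dvoretzky--Milman theorem \cite[Theorem 11.3.3]{Ver}, with probability at least $0.99$ its image in $\R^{m+1}$ contains the open ball of radius $w-C\sqrt m$ about the origin. If this radius is positive, some $X\in K$ agrees with $X_0$ on the first $m$ measurements but not on the last. Then $X_0$ is not the unique solution of \eqref{prog}, which contradicts the hypothesis on $f$.

Proposition~\ref{transfer} and Lemma~\ref{plant} now give $\sqrt{m_{\rm sdp}/D^5}\le C(\sqrt m+\sqrt D)D$. Hence $m_{\rm sdp}\le CD^8m$. \qed

\subsection{Proof of Theorem \ref{thm:pc}}

We hide the unknown clique among several of our own, so that an estimator cannot tell which one matters.

\paragraph{Parameters.} Put $\alpha_i=k_i/\sqrt{d_i}$ and assume $\alpha_1\le\alpha_2$ by symmetry. Then $m_{\rm gap}=\sqrt{d_1d_2}\min\{\alpha_1\alpha_2,\alpha_1,r\}$. Let $\beta=\min\{\gamma/3,1/10\}$ and
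\[
q=\max\{1,\lfloor\min\{r,\alpha_1\}\rfloor\},\qquad \kappa_i=\lfloor\min\{k_i/q,\ d_i^{1/2-\beta}\}\rfloor .
\]
Considering $\alpha_1\le1$ and $\alpha_1>1$ separately gives $q\kappa_1\kappa_2\ge cd^{-2\beta}m_{\rm gap}$. The ratio $\kappa_1\kappa_2/q$ grows like a positive power of $d$. This is clear if $q=1$. If $q>1$, it follows from $k_i/q\ge\sqrt{d_i}$ and $q\le\min_i\sqrt{d_i}$.

Let $B_1$ be the indicator matrix of the planted submatrix, scaled to unit Frobenius norm. Draw independent copies $B_2,\dots,B_q$, and set $X_0=q^{-1/2}\sum_lB_l\in\Mc$. Since $\kappa_i^2/d_i\le d_i^{-2\beta}$, with probability $1-o(1)$ any two of the submatrices share at most $\ell$ rows and $\ell$ columns. Then the Gram matrix of the $B_l$ has norm $1+o(1)$, and $1\le\fn{X_0}\le1+o(1)$.

\paragraph{Simulating the data.} There is a polynomial-time randomized map that sends a uniform bit to $N(0,1)$ and the bit 1 to $N(\sqrt2\,b,1)$, each up to total variation $O(d^{-3})$, where $b=c/\sqrt\ell$ \cite{MaWu,BBH}. Apply it to each entry of the input. Then add and subtract a fresh Gaussian matrix and divide by $\sqrt2$. This gives two matrices $Y',Y''$ with independent Gaussian noise. Both have mean $b\sqrt{\kappa_1\kappa_2}B_1$ in the planted case and mean zero otherwise.

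Add $b\sqrt{\kappa_1\kappa_2}\sum_{l\ge2}B_l$ to $Y'$. In the planted case its mean becomes $2\lambda X_0$, where $2\lambda=b\sqrt{q\kappa_1\kappa_2}$. Take $m=\lfloor\lambda^2\sigma^2\rfloor$, which satisfies the bounds in the theorem for large $d$.

Draw $y\sim N(0,\sigma^2I_m)$. With probability $1-o(1)$ we have $\|y\|_2/\sigma^2\le2\lambda$. Mixing $Y'$ with fresh noise then gives a matrix $Y$ with mean $(\|y\|_2/\sigma^2)X_0$ and standard Gaussian noise. With $v=y/\|y\|_2$ and fresh Gaussian matrices $W_i$, set
\[
A_i=v_iY+W_i-v_i\sum_jv_jW_j .
\]
Given $y$, the $A_i$ are independent, with means $y_iX_0/\sigma^2$ and standard noise. Put $a=\fn{X_0}/\sigma$. The pair $(\ip{A_i}{X_0}/\fn{X_0},\,y_i/\sigma)$ has covariance
\[
\begin{bmatrix}1+a^2&a\\a&1\end{bmatrix}\ \text{here},\qquad\begin{bmatrix}1&a\\a&1+a^2\end{bmatrix}\ \text{in the true model}.
\]
The remaining components are independent standard Gaussians in both. The Kullback--Leibler divergence is $ma^4/2=O(1/d)$, so the two laws are $o(1)$ apart in total variation.

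\paragraph{The test.} Suppose an estimator as in the theorem exists. Run it on the simulated data, scale its output to a matrix $\tilde X$ of unit norm, and report ``planted'' if $\ip{\tilde X}{Y''}\ge\ell$. Without a planted clique this happens with probability $o(1)$.

With a planted clique, $\ip{\tilde X}{X_0}\ge\sqrt3/2$ with probability at least $\frac12-o(1)$. In that case the numbers $c_l=\ip{\tilde X}{B_l}$ satisfy $\sum_lc_l\ge0.86\sqrt q$ and $\sum_lc_l^2\le1+o(1)$. By the Cauchy--Schwarz inequality, at least $q/5$ of them are at least $0.4/\sqrt q$. The $B_l$ are exchangeable, so $c_1\ge0.4/\sqrt q$ with probability at least $\frac1{10}-o(1)$. On this event the test statistic has variance 1 and mean at least $0.4b\sqrt{\kappa_1\kappa_2/q}\gg\ell$. The test has advantage at least $\frac1{10}-o(1)$, contradicting Conjecture~\ref{bpc}. \qed

\section{Discussion}\label{disc}

For S\&L matrices, combined norms, general semidefinite regularizers and polynomial-time algorithms have different sample complexities. Several questions remain.

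\paragraph{Optimality without noise.} Theorem~\ref{thm:alg}(a) is unconditionally optimal, up to a logarithm, when $m_{\rm gap}\le r(k_1+k_2)$. Elsewhere we have proved optimality only for noisy data and under Conjecture~\ref{bpc}.

\paragraph{The convex threshold for square matrices.} Our lower bound $\min\{k^2,\sqrt r\,d\}$ matches the upper bound $\min\{k^2,rd\}$ when $k^2\le\sqrt r\,d$. We do not know the answer for larger $k$.

\paragraph{Uniform recovery.} Theorem~\ref{thm:alg} holds for each fixed signal, and Lemma~\ref{fresh} uses the independence of the signal and the measurements. We do not know whether one draw of the measurements can serve all of $\Mc$ in polynomial time at the same rate.

\appendix
\section{Proof of Lemma \ref{root}}

We prove a two-point inequality and apply it one coordinate at a time, as in proofs of matrix hypercontractivity \cite{BRW}. Put
\[
q=1+1/\log N\le2,\qquad \omega=300,\qquad \rho=(q-1)/(2\omega^2).
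\]

\paragraph{A trace inequality.} For $t>0$ we have $t^q\ge t+(q-1)t\log t$ and $t\log t\ge2t-2\sqrt t$. Together these give, for $x,y\ge0$,
\[
x^q-y^q-qy^{q-1}(x-y)\ge(q-1)y^{q-1}(\sqrt x-\sqrt y)^2 .
\]
Let $X,Y$ be PSD matrices. Sum this inequality over pairs of their eigenvalues, weighted by the squared inner products of the eigenvectors. The result is
\begin{equation}\label{klein}
\tr\big[X^q-Y^q-qY^{q-1}(X-Y)\big]\ge(q-1)\tr\big[Y^{q-1}(X^{1/2}-Y^{1/2})^2\big].
\end{equation}

\paragraph{One coordinate.} Let $B_+,B_-$ be PSD matrices of any order. Put
\[
B_0=\tfrac12(B_++B_-),\qquad \tilde B_\pm=(1-\rho)B_0+\rho B_\pm,\qquad J=\tfrac12(\tr B_+^q+\tr B_-^q)-\tr B_0^q .
\]
Write $\tilde B_\pm^{1/2}=b_0\pm b_1$, so that $b_0^2+b_1^2=B_0$. Define
\[
\Sigma=\begin{bmatrix}b_0\\ \sqrt\omega\,b_1\end{bmatrix}\begin{bmatrix}b_0\\ \sqrt\omega\,b_1\end{bmatrix}^T,\qquad\text{so that}\qquad
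\tilde B_\pm=\begin{bmatrix}I\\ \pm\omega^{-1/2}I\end{bmatrix}^T\Sigma\begin{bmatrix}I\\ \pm\omega^{-1/2}I\end{bmatrix}.
\]
We claim that
\begin{equation}\label{twopoint}
\tr\Sigma^q\le\tfrac12(\tr B_+^q+\tr B_-^q).
\end{equation}
The nonzero eigenvalues of $\Sigma$ are those of $B_1=B_0+(\omega-1)b_1^2\preceq\omega B_0$. Convexity of $\tr X^q$ and operator monotonicity of $X^{q-1}$ give
\[
\tr\Sigma^q-\tr B_0^q\le q(\omega-1)\tr(B_1^{q-1}b_1^2)\le2\omega^2\tr(B_0^{q-1}b_1^2).
\]
Also
\[
b_1^2\preceq b_1^2+(b_0-B_0^{1/2})^2=\tfrac12\sum_\pm(\tilde B_\pm^{1/2}-B_0^{1/2})^2 .
\]
Apply \eqref{klein} with $X=\tilde B_\pm$ and $Y=B_0$, and average over the sign. Using convexity once more,
\[
(q-1)\tr(B_0^{q-1}b_1^2)\le\tfrac12(\tr\tilde B_+^q+\tr\tilde B_-^q)-\tr B_0^q\le\rho J .
\]
By the choice of $\rho$, we conclude that $\tr\Sigma^q-\tr B_0^q\le J$. This is \eqref{twopoint}.

\paragraph{All coordinates.} For $i=0,\dots,N$ we construct a PSD-valued function $\Sigma_i$ of $G_{i+1},\dots,G_N$. Its $L\times L$ blocks are indexed by pairs of subsets of $[i]$. It satisfies $\E\tr\Sigma_i^q\le L$, and applying the noise to the first $i$ coordinates of $A$ gives
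\[
\sum_{H,H'\subseteq[i]}\omega^{-(|H|+|H'|)/2}G_HG_{H'}(\Sigma_i)_{HH'} .
\]
Start with $\Sigma_0=A$. To obtain $\Sigma_{i+1}$, fix $G_{i+2},\dots,G_N$ and apply the one-coordinate construction to the two values of $\Sigma_i$. The identity is preserved by linearity, and the trace bound by \eqref{twopoint}.

Let $\hat b(H)$ be $\omega^{-|H|/2}$ times block row $H$ of $\Sigma_N^{1/2}$. Then $bb^T=T_\rho A$. The blocks with $|H|=j$ span at most $LN^j$ dimensions, so H\"older's inequality for Schatten norms gives
\[
\sum_{|H|=j}\fn{\hat b(H)}^2=\omega^{-j}\sum_{|H|=j}\tr(\Sigma_N)_{HH}\le\omega^{-j}(LN^j)^{1-1/q}L^{1/q}\le L\,(e/\omega)^j\le L\cdot100^{-j}.
\]
This proves the lemma. \qed

\end{document}
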